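\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Kb}{\overline K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\ad}{\mathrm{ad}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title[Frobenius fields and isogenies]{Frobenius fields and the isogeny class\\ of an abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

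\begin{abstract}
Let $A$ and $B$ be abelian varieties over a number field over which their endomorphisms are defined, and assume that $A$ has no factor of type IV. We prove that if their Frobenius fields are isomorphic at a set of places of positive upper density, then $A$ and $B$ have the same geometric simple factors. For arbitrary smooth projective varieties we determine, in terms of monodromy, when the stable Frobenius splitting fields of one lie in those of the other up to a fixed extension. In particular we remove the connectedness hypothesis from the density theorem of Burungale, Hida and Lai. The Mumford--Tate conjecture is not assumed.
\end{abstract}
\maketitle

\section{Introduction}
Let $A$ be an abelian variety over a number field $K$, and $v$ a place of good reduction. Write $\pi_v$ for the Frobenius endomorphism of the reduction, $F_v(A)=\Q[\pi_v]$ for the algebra it generates, and $L_v(A)$ for the splitting field of its characteristic polynomial. Both $L_v(A)$ and, when it is a field, $F_v(A)$ are known as the \emph{Frobenius field} at $v$.

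By Faltings \cite{Fa}, the characteristic polynomials determine $A$ up to isogeny. We ask whether the fields already do so. For elliptic curves the comparison of Frobenius fields goes back to Lang and Trotter \cite[p.~38]{LT}. Kulkarni, Patankar and Rajan \cite{KPR} proved that two elliptic curves, not both CM, whose Frobenius fields agree on a set of positive upper density are geometrically isogenous (see \cite{BP,CHW} for quantitative forms). In higher dimension, Khare and Larsen \cite{KL} start from homomorphisms between the reductions, which an isomorphism of Frobenius fields does not provide. The work on the fields themselves compares $L_v(A)$ with one fixed number field \cite{Kh,Bl,BHL}. Its strongest result is that of Burungale, Hida and Lai \cite{BHL}: if $A$ is absolutely simple, not CM, and has connected monodromy, then each field occurs with density zero. They leave open the disconnected case, as well as the extension to other compatible systems.

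We treat both problems. Call a set of places \emph{sparse} if, for some $\delta>0$, the number of its elements of norm at most $x$ is $O(x/(\log x)^{1+\delta})$, and is $O(x^{1-\delta})$ if GRH holds. Thus a sparse set has density zero. Let $K^c$ be the smallest extension of $K$ over which the $\ell$-adic monodromy groups of $A\times B$ are connected.

\begin{thm}\label{thm:main}
Let $A$ and $B$ be abelian varieties over $K$, such that $A_{\Kb}$ has no simple factor of type IV. Suppose that one of the following holds.
\begin{enumerate}
\item The endomorphisms of $A_{\Kb}$ and of $B_{\Kb}$ are defined over $K$, and $F_v(A)$ and $F_v(B)$ are isomorphic fields for a set of places that is not sparse.
\item The algebras $F_v(A)$ and $F_v(B)$ are isomorphic for a set of places, split completely in $K^c$, that is not sparse.
\end{enumerate}
Then $A_{\Kb}$ and $B_{\Kb}$ have the same simple factors, up to isogeny and multiplicity.
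\end{thm}

Conversely, if the simple factors are the same, then $F_v(A)\simeq F_v(B)$ at every good place split completely in $K^c$. The hypothesis on type IV, which for elliptic curves is the absence of CM, cannot be dropped (\S\ref{sec:examples}).

Splitting fields can be compared for all varieties. By a \emph{system} $V=(V_\ell)$ we mean a finite direct sum of systems $(H^i(X_{\Kb},\Q_\ell)^\vee)^{\mathrm{ss}}$ with $X$ smooth and projective over $K$. At a good place $v$, the characteristic polynomial of Frobenius on $V_\ell$ is rational and independent of $\ell$, by Deligne. Let $R_v(V)\subset\Qb$ be the set of its roots, and put
\[
L_v(V)=\Q(R_v(V)),\qquad L_v^\infty(V)=\bigcap_{k\ge1}\Q(\alpha^k:\alpha\in R_v(V)).
\]
The second field is the \emph{stable} splitting field. We say that $V$ \emph{dominates} $V'$ if the $\ell$-adic monodromy groups of $V$ and of $V\oplus V'$ have the same semisimple rank. This means that no simple factor of the latter group acts trivially on $V_\ell$. The condition does not depend on $\ell$.

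\begin{thm}\label{thm:dichotomy}
Let $V$ and $V'$ be systems over $K$.
\begin{enumerate}
\item If $V$ dominates $V'$, there is a number field $L$ such that $L_v^\infty(V')\subset L\cdot L_v^\infty(V)$ for all but finitely many $v$.
\item Otherwise, for every number field $L$, the set of places $v$ with $L_v^\infty(V')\subset L\cdot L_v(V)$ is sparse.
\end{enumerate}
\end{thm}

Neither connectedness of the monodromy nor semisimplicity of Frobenius is assumed. Taking $V$ trivial settles the density problem left open in \cite{BHL}.

\begin{cor}\label{cor:fixed}
Let $V'$ be a system whose connected monodromy group is not a torus, for example that of an abelian variety which is not geometrically of CM type. For every number field $L$, the places with $L_v^\infty(V')\subset L$ form a sparse set.
\end{cor}

Our exponents $\delta$ are not optimized and our constants depend on $L$, so the sharper bounds of \cite{BHL,CHW} in their special cases are not superseded. We also obtain the theorem of \cite{KPR} in its original formulation, with splitting fields, in higher dimension.

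\begin{cor}\label{cor:EndZ}
Assume that $\End(A_{\Kb})=\End(B_{\Kb})=\Z$ and that $8$ divides neither $\dim A$ nor $\dim B$. If $A$ and $B$ are not geometrically isogenous, then the places with $L_v(A)=L_v(B)$ form a sparse set.
\end{cor}

The restriction on the dimension is not an artifact: there is a counterexample in dimension $16$.

Here is an outline of the proof. We sieve by the splitting behaviour of auxiliary primes $\ell$, as Serre does for two elliptic curves in a remark reproduced in \cite{KPR}, and as in \cite{Zy,BHL}. Those arguments count elements in a Galois image that is known to be large for all large $\ell$. For a general system this is not known, and we must also work in every connected component. We show instead that \emph{one generic place decides for its whole Chebotarev class}. Its Frobenius lies in a unique Cartan subgroup of its coset, in the sense of \cite{Mo,LR}, and the conjugates of this subgroup fill a fixed proportion of the coset modulo every large $\ell$, whatever the Galois image is. The use of one Frobenius torus at all $\ell$ is due to Larsen and Pink \cite{LP,La}. It then remains to find a single place at which the fields differ, and for this one prime with large image is enough. As in the work of Prasad and Rapinchuk on generic elements \cite{PR}, we prescribe the Galois action at that prime.

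Section \ref{sec:cosets} introduces generic elements of cosets, and Section \ref{sec:reduction} contains the count modulo $\ell$. Theorem \ref{thm:dichotomy} is proved in Section \ref{sec:sieve}. In Section \ref{sec:abelian} we recover an abelian variety from the action of the Weyl group on its weights, and prove Theorem \ref{thm:main} and Corollary \ref{cor:EndZ}. Section \ref{sec:examples} gives the counterexamples.

\subsection{Notations}
Places are finite and of good reduction. We fix embeddings $\Qb\subset\Qb_\ell$ and write $\Gal_K=\Gal(\Kb/K)$. A Frobenius element at $v$ is any lift to $\Gal_K$ of the arithmetic Frobenius of a place above $v$. For an algebraic group $G$, the identity component is $G^o$, and $Z_G(\cdot)$ denotes a centralizer. The character group of a torus $S$ is $X(S)$. Weights, simple factors and irreducible constituents are taken over an algebraic closure. An element of a torus $S\subset\GL_n$ \emph{separates the weights} if distinct weights of $S$ take distinct values on it.

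\section{Splitting fields of elements in cosets}\label{sec:cosets}
Fix systems $V,V'$ and let $n=\dim(V_\ell\oplus V'_\ell)$. Let $\rho_\ell$ be the representation on $V_\ell\oplus V'_\ell$, let $\Gamma_\ell$ be its image, and let $G_\ell$ be the Zariski closure of $\Gamma_\ell$. The group $G_\ell^o$ is reductive. We drop the index $\ell$ when $\ell$ is fixed.

\subsection{Monodromy groups}
We use three known results.

\smallskip\noindent
(A) (Serre; \cite[Proposition 6.14]{LP} and \cite{Se3}.) The fixed field $K^c$ of $\rho_\ell^{-1}(G_\ell^o)$ is independent of $\ell$. There are a finite Galois extension $K_1/K$ containing $K^c$ and a number $\ell_0$ such that, with $\Delta_\ell=\rho_\ell(\Gal_{K_1})$, the map $\Gal_{K_1}\to\prod_{\ell>\ell_0}\Delta_\ell$ is onto.

\smallskip
Serre proves surjectivity over some finite extension. It persists over larger ones after increasing $\ell_0$, because an open subgroup of a product of profinite groups contains the product of almost all factors.

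\smallskip\noindent
(B) (Hui \cite[Theorem 3.19]{Hu}.) The semisimple rank of $G_\ell^o$ is independent of $\ell$.

\smallskip\noindent
(C) (Larsen \cite[Theorem 3.17]{La}, applied over $K_1$.) Let $G^{\ad}$ be the adjoint group of $G^o$, and $G^{\mathrm{sc}}$ its simply connected cover. For $\ell$ in a set of Dirichlet density one, the preimage in $G^{\mathrm{sc}}(\Q_\ell)$ of the image of $\Delta$ in $G^{\ad}(\Q_\ell)$ is $\cG(\Z_\ell)$, for a semisimple model $\cG$ of $G^{\mathrm{sc}}$ over $\Z_\ell$.

\smallskip
Call $\ell\ge5$ \emph{maximal} if it belongs to this set. For such $\ell$, the image of $\cG(\Z_\ell)$ in $G^o(\Q_\ell)$ lies in $\Delta$. Indeed, $\cG(\Z_\ell)$ is topologically perfect, and a commutator in $G^o$ depends only on the images of its entries in $G^{\ad}$.

Put $m=[K_1:K]$. Fix a multiple $M$ of $m^2$ which kills every root of unity of degree at most $n^2$ over $\Q$. Then for $\alpha,\beta\in R_v(V\oplus V')$,
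\begin{equation}\label{eq:M}
\alpha/\beta\text{ is a root of unity}\iff\alpha^M=\beta^M.
\end{equation}
Applying this to the conjugates of $\alpha$ gives $\Q(\alpha^{Mk})=\Q(\alpha^M)$ for all $k\geq 1$. So the stable splitting fields are generated by the $M$-th powers of the roots.

\subsection{Generic elements}
\begin{defn}
An element $g\in G$ is \emph{generic} if the number of distinct eigenvalues of $g^M$ is maximal among the elements of the coset $G^og$.
\end{defn}

The \emph{class} of a place $v$ is its Frobenius class $c\subset\Gal(K_1/K)$. We call $v$ \emph{generic} if the number of $M$-th powers of elements of $R_v(V\oplus V')$ is maximal among the places of its class. If $\sigma\in\Gal_K$ lies above $c$, then Frobenius elements at places of class $c$ are dense in $\Delta\rho_\ell(\sigma)$ by Chebotarev's theorem. Every nonempty open subset of this coset is Zariski dense in $G^o\rho_\ell(\sigma)$. Hence generic elements form a dense open subset of $\Delta\rho_\ell(\sigma)$, and a place $v\nmid\ell$ is generic if and only if its Frobenius elements are generic in $G_\ell$.

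\begin{lem}\label{lem:cartan}
Let $g\in G(\Q_\ell)$ be generic, and put $S=Z_{G^o}(g)^o$ and $T=Z_{G^o}(S)$.
\begin{enumerate}
\item The element $g$ is semisimple, $S$ is a torus, and $T$ is a maximal torus of $G^o$.
\item We have $Z_{G^o}(g)=Z_T(g)$. The group $Z_T(g)/S$ is killed by $m$ and has order at most $m^n$.
\item The element $g^M$ lies in $S$ and separates the weights of $S$.
\end{enumerate}
\end{lem}
\begin{proof}
The semisimple part $s$ of $g$ lies in $G^og$. For the moment let $S$ denote a maximal torus of $Z_{G^o}(s)^o$. Its centralizer $T$ in $G^o$ is a maximal torus (\cite{Mo}, \cite[Proposition A.1]{LR}), and $Z_T(s)^o=S$. The element $s^m\in G^o$ centralizes $S$, so it lies in $Z_T(s)$. The endomorphism $t\mapsto\prod_{i=0}^{m-1}s^its^{-i}$ of $T$ has connected image centralized by $s$. Thus it takes values in $S$, and on $Z_T(s)$ it is the $m$-th power. So $Z_T(s)/S$ is killed by $m$. It has at most $n$ generators, hence order at most $m^n$. It also follows that $s^M\in S$.

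As $y$ runs over $S(\Qb_\ell)$, so does $(ys)^M$. Since $g$ is generic, $s^M$ must separate the weights of $S$. Therefore everything that commutes with $s$ commutes with $S$, and $Z_{G^o}(s)=Z_T(s)$. The unipotent part of $g$ lies in this group, so it is trivial.
\end{proof}

In particular no root of $T$ is trivial on $S$. If the eigenvalues of $g^M$ lie in $\Q_\ell$, then (iii) shows that the weights of $S$ are Galois invariant, so $S$ is split.

\subsection{Splitting types}
We say that $g,g'\in G(\Q_\ell)$ have \emph{the same type} if there is a $\Gal(\Qb_\ell/\Q_\ell)$-equivariant bijection between their sets of eigenvalues which matches the eigenvalues on $V_\ell$, matches the eigenvalues on $V'_\ell$, and preserves the relation $\alpha^M=\beta^M$ in both directions. On each of $V_\ell$ and $V'_\ell$, the type determines which eigenvalues, and which $M$-th powers of eigenvalues, lie in $\Q_\ell$. Within a coset of $G^o$ it also determines whether the element is generic.

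\begin{lem}\label{lem:type}
Let $g$ and $S$ be as in Lemma \ref{lem:cartan}.
\begin{enumerate}
\item If $y\in S(\Q_\ell)$ and $(yg)^M$ separates the weights of $S$, then $yg$ has the same type as $g$.
\item Every element of $G(\Q_\ell)$ close enough to $g$ has the same type as $g$.
\end{enumerate}
\end{lem}
\begin{proof}
The torus $S$ acts on the $\alpha$-eigenspace of $g$ through a single weight $\chi_\alpha$, and $\chi_\alpha=\chi_\beta$ if and only if $\alpha^M=\beta^M$. The map $\alpha\mapsto\chi_\alpha(y)\alpha$ is equivariant and onto the eigenvalues of $yg$, on each of $V_\ell$ and $V'_\ell$. By hypothesis, two images have the same $M$-th power if and only if $\chi_\alpha=\chi_\beta$. This also gives injectivity, and proves (i).

The map $G^o\times S\to G^og$, $(x,y)\mapsto xygx^{-1}$, has differential $(X,Y)\mapsto(1-\operatorname{Ad}g)X+Y$ at $(1,1)$. This is onto, since $\operatorname{Ad}g$ is semisimple with fixed space $\operatorname{Lie}S$. So an element close to $g$ is $G^o(\Q_\ell)$-conjugate to $yg$ with $y$ close to $1$, and (i) applies.
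\end{proof}

\section{Reduction modulo primes}\label{sec:reduction}
For each $\ell$ choose a $\Gamma_\ell$-stable lattice, and let $\Delta^1_\ell$ be the kernel of reduction modulo $\ell$ on $\Delta_\ell$. It is an open normal pro-$\ell$ subgroup of $\Gamma_\ell$. The next proposition is an analogue of the counts in finite reductive groups of \cite{JKZ} and \cite[\S3]{LR}. The point is that nothing is assumed about the size of $\Delta_\ell$.

\begin{prop}\label{prop:density}
Let $\sigma$ be a Frobenius element at a generic place $v_0$. For every large $\ell$ there is a union $Y_\ell\subset\Delta_\ell\rho_\ell(\sigma)$ of cosets of $\Delta_\ell^1$, of relative measure at least $\frac12(mn)^{-n}$, all of whose elements have the same type as $\rho_\ell(\sigma)$.
\end{prop}
\begin{proof}
Consider the numbers $\gamma=(\alpha/\beta)^M\ne1$ with $\alpha,\beta\in R_{v_0}(V\oplus V')$. By \eqref{eq:M} none is a root of unity. Take $\ell$ so large that it is prime to $v_0$ and $M$, and that each $\gamma^M$ has order greater than $2n^2$ modulo every prime above $\ell$.

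Put $g=\rho_\ell(\sigma)$, and let $S,T$ be as in Lemma \ref{lem:cartan}. The compact abelian group $D=\Delta\cap S(\Q_\ell)$ is a product $D_0\times D_1$, with $D_0$ finite of order prime to $\ell$ and $D_1$ pro-$\ell$. In the closure of $\langle g\rangle$, write $g=su$ with $s$ of finite order prime to $\ell$ and $u$ pro-$\ell$. Since $g^M\in D$ and $\ell\nmid M$, we have $s^M\in D_0$ and $u\in D_1$. In particular $s\in\Delta g$.

The eigenvalues of $s$ are the Teichm\"uller representatives of those of $g$. So $s^M$ separates the weights of $S$, even modulo $\ell$. After an unramified extension of scalars, the lattice is therefore the direct sum of its intersections with the weight spaces of $S$. The group $D_1$ acts on each summand by scalars congruent to $1$ modulo $\ell$. Hence $D_1\subset\Delta^1$.

\smallskip
\emph{Good elements.} Call $t\in D_0$ \emph{good} if $(ts)^M$ separates the weights of $S$. For weights $\chi\ne\chi'$, the homomorphism $t\mapsto(\chi/\chi')(t)^M$ on $D_0$ takes at $s^M$ a value of order greater than $2n^2$. Each of its fibres thus has fewer than $|D_0|/(2n^2)$ elements. It follows that at least half of the elements of $D_0$ are good. Let $Y_\ell$ be the union of the $\Delta$-conjugates of the cosets $\Delta^1ts$ with $t$ good.

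\smallskip
\emph{The measure of $Y_\ell$.} Let $t$ be good and $x=ts$. Whatever commutes with $x$ commutes with $S$, and $x$ acts on $T$ as $g$ does. So $Z_{G^o}(x)=Z_T(g)$, and $[Z_\Delta(x):D]\le m^n$. The order of $x$ is prime to $\ell$ and $\Delta^1$ is pro-$\ell$. Since fixed points lift under a coprime action, the fixed group of $x$ in $\Delta/\Delta^1$ is the image of $Z_\Delta(x)$. Its order is at most $m^n|D_0|$. Thus the coset $\Delta^1x$ has at least $[\Delta:\Delta^1]/(m^n|D_0|)$ conjugates.

If $\Delta^1ts$ and $\Delta^1t's$ are conjugate, then $ts$ and $t's$ have the same eigenvalues modulo $\ell$. They then have the same eigenvalues, since these are roots of unity of order prime to $\ell$. The element $t's$ is determined by the scalars through which it acts on the eigenspaces of $g$, of which there are at most $n$. So, given $t$, there are at most $n^n$ such $t'$. The relative measure of $Y_\ell$ is therefore at least
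\[
\frac{|D_0|}{2n^n}\cdot\frac1{m^n|D_0|}=\frac1{2(mn)^n}.
\]

\smallskip
\emph{The type.} Let $z\in\Delta^1x$, with $x$ as above. Apply the Schur--Zassenhaus theorem in $\Delta^1\langle x\rangle$ to the prime-to-$\ell$ part of $z$. It shows that $z$ is $\Delta^1$-conjugate to $dx$ for some $d\in\Delta^1$ commuting with $x$. Now $d$ is a pro-$\ell$ element of $Z_T(g)$, and $Z_T(g)/S$ is killed by $m$, so $d\in D_1$. Hence $dx=yg$ with $y=dtu^{-1}\in S(\Q_\ell)$. Moreover $(dx)^M$ separates the weights, because $x^M$ does so modulo $\ell$. Lemma \ref{lem:type}(i) finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:dichotomy}}\label{sec:sieve}
Enlarging $L$, we may take it to be Galois over $\Q$. Part (ii) of the theorem rests on the following two lemmas. The first will be used again in Section \ref{sec:abelian}.

\begin{lem}\label{lem:oneplace}
Fix a class $c$, and consider only places of class $c$.
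\begin{enumerate}
\item The places that are not generic form a sparse set.
\item If $L^\infty_v(V')\subset L\cdot L_v(V)$ fails at one generic place, then it holds only on a sparse set.
\item Suppose that, at one generic place $v_0$, some element of $\Gal_\Q$ has different numbers of fixed points on $R_{v_0}(V)$ and $R_{v_0}(V')$. Then $R_v(V)$ and $R_v(V')$ are isomorphic $\Gal_\Q$-sets only on a sparse set.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:exists}
If $V$ does not dominate $V'$, then every class contains a generic place $v$ with $L^\infty_v(V')\not\subset L\cdot L_v(V)$.
\end{lem}

We deduce the theorem first. There are finitely many classes, so Lemmas \ref{lem:oneplace}(ii) and \ref{lem:exists} give part (ii).

For part (i), fix $\ell$. By domination, the map from $G^o$ to the product of $\GL(V_\ell)$ and the abelianization of $G^o$ has finite kernel. So there is $e\geq 1$ such that $e$ times any weight of a maximal torus on $V'_\ell$ is an integral combination of weights on $V_\ell$ and of a basis $\psi_1,\dots,\psi_k$ of the characters of $G^o$. The characters $\psi_j\circ\rho_\ell$ of $\Gal_{K_1}$ are Hodge--Tate, and hence come from algebraic Hecke characters \cite[Chapter III]{Se1}. Their values on Frobenius elements thus lie in one number field $L$. If $\sigma$ is a Frobenius element at $v\nmid\ell$, then $\sigma^m$ is a power of a Frobenius element of $K_1$. Consequently, for $\beta\in R_v(V')$ the number $\beta^{meM}$ lies in $L\cdot L_v^\infty(V)$. Since $\Q(\beta^{meM})=\Q(\beta^M)$, part (i) follows. \qed

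\subsection{Sieve method}
\begin{prop}\label{prop:sieve}
Let $\sigma$ be a Frobenius element at a generic place of class $c$, and let $\cP$ be a set of primes of positive natural density. For every $v$ of class $c$ outside a sparse set, there is $\ell\in\cP$, prime to $v$, such that the Frobenius elements at $v$ have the same type in $G_\ell$ as $\rho_\ell(\sigma)$.
\end{prop}
\begin{proof}
Remove finitely many primes from $\cP$ so that (A) and Proposition \ref{prop:density} apply. Let $K_0\subset K_1$ be the fixed field of $\sigma$. Each $v$ of class $c$ lies below a place $w$ of $K_0$ with the same norm and with Frobenius $\sigma|_{K_1}$, so we count such places $w$. Replace $Y_\ell$ by the union of its $\rho_\ell(\Gal_{K_0})$-conjugates. This union still lies in $\Delta_\ell\rho_\ell(\sigma)$, because $K_1/K_0$ is cyclic. Let $\eta_\ell\gg1$ be its relative measure.

Let $\ell,\ell'\le y$ be in $\cP$. The conditions that a Frobenius element at $w$ restrict to $\sigma|_{K_1}$ and map into $Y_\ell$ and $Y_{\ell'}$ are Chebotarev conditions in a field $E$, which we may take normal over $\Q$. Its degree satisfies $n_E\le y^{O(1)}$, and it ramifies only at $\ell$, $\ell'$ and a fixed finite set. By (A), for $\ell\ne\ell'$ these conditions have density $\eta_\ell\eta_{\ell'}/[K_1:K_0]$. For $\ell=\ell'$ the density is $\eta_\ell/[K_1:K_0]$.

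By \cite[Proposition 6]{Se2}, the root discriminant $d_E^{1/n_E}$ is at most $y^{O(1)}$. By Stark \cite{St}, an exceptional zero $\beta$ of $\zeta_E$ satisfies
\[
1-\beta\gg\min\bigl(1/\log d_E,\;d_E^{-1/n_E}\bigr)\geq y^{-O(1)}.
\]
The effective Chebotarev theorem \cite{LO} counts the places of norm at most $x$ with error
\[
O\Bigl(x^\beta+n_Ex\exp\bigl(-c_0\sqrt{\log x/n_E}\bigr)\Bigr)\qquad\text{for }\log x\gg n_E(\log d_E)^2,
\]
where $c_0>0$ is absolute. Under GRH the error is $O(x^{1/2}(\log d_E+n_E\log x))$. So, for small $\epsilon>0$, the error is $O(\mathcal E)$ with
\[
y=(\log x)^\epsilon,\quad\mathcal E=xe^{-(\log x)^{1/4}};\qquad\text{or, under GRH,}\quad y=x^\epsilon,\quad\mathcal E=x^{3/4}.
\]

Discard the $O(y)$ places dividing a primes up to $y$. Let $Z(w)$ be the number of $\ell\in\cP$, $\ell\le y$, for which Frobenius at $w$ maps into $Y_\ell$. Put $\mu=\sum_{\ell\in\cP,\,\ell\le y}\eta_\ell$, so that $\mu\gg y/\log y$. Expanding the square gives
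\[
\sum_{Nw\le x}(Z(w)-\mu)^2\ll\mu\Li(x)+y^2\mathcal E.
\]
The number of $w$ with $Z(w)=0$ is therefore $O(\Li(x)\log y/y+\mathcal E\log^2y)$. This proves both bounds.
\end{proof}

\subsection{Proof of Lemma \ref{lem:oneplace}}
We apply Proposition \ref{prop:sieve} to a generic place $v_0$. For (i), take any $v_0$ and let $\cP$ consist of all primes.

For (ii), let $v_0$ be the given place. Let $\cP$ be the set of primes that split completely in $L\cdot L_{v_0}(V)$ but not in $L_{v_0}^\infty(V')$. It has positive density, since both fields are Galois and the first does not contain the second. If $v$ has the same type as $v_0$ at some $\ell\in\cP$, then $\ell$ splits completely in $L\cdot L_v(V)$ but not in $L_v^\infty(V')$.

For (iii), let $\cP$ be the set of primes $\ell$ for which $R_{v_0}(V)$ and $R_{v_0}(V')$ have different numbers of elements in $\Q_\ell$. It has positive density, and these numbers depend only on the type. \qed

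\subsection{Proof of Lemma \ref{lem:exists}}
Let $v_0$ be a generic place of the given class. By (C), choose a maximal prime $\ell$, prime to $v_0$, that splits completely in $L\cdot L_{v_0}(V\oplus V')$. Let $g\in\Gamma$ be a Frobenius element at $v_0$. Its eigenvalues lie in $\Q_\ell$, so its torus $S$ is split.

Let $N$ be the product of the simple factors of $G^o$ that act trivially on $V_\ell$. It is a normal $\Q_\ell$-subgroup of $G$, and it is nontrivial by (B). Let $\cB$ be the compact space of Borel subgroups of $N$ defined over $\Q_\ell$. Let $H\subset\Delta\cap N(\Q_\ell)$ be the image of the corresponding factor of $\cG(\Z_\ell)$. By the Iwasawa decomposition, $H$ acts transitively on $\cB$.

Choose a cocharacter $\xi$ of $S$ which is orthogonal to no root. The Borel subgroups of $N$ defined by $\xi$ and $-\xi$ are distinct points of $\cB$, and $g$ fixes both. Choose an open normal subgroup $U$ of $\Gamma$, contained in $\Delta$, for which these two points lie in different $U$-orbits. The set $U\backslash\cB$ is finite and $H$ is transitive on it. By Burnside's lemma for cosets, the average over $h\in H$ of the number of fixed points of $hg$ on $U\backslash\cB$ is $1$. For $h=1$ there are at least two fixed points, so for some $h$ there are none. For this $h$, no element of $Uhg$ fixes a point of $\cB$.

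By Lemma \ref{lem:type}(ii), $g$ has an open neighbourhood $O\subset Ug$ whose elements have all their eigenvalues in $\Q_\ell$. The open set $hO\subset Uhg\subset\Delta g$ contains a Frobenius element $g_1$ at a generic place $v\nmid\ell$ of the given class. As $h$ acts trivially on $V_\ell$, the prime $\ell$ splits completely in $L\cdot L_v(V)$. Suppose that it also split completely in $L_v^\infty(V')$. Then all eigenvalues of $g_1^M$ would lie in $\Q_\ell$, the torus $Z_{G^o}(g_1)^o$ would be split, and $g_1$ would fix a point of $\cB$, as $g$ does. This is a contradiction. \qed

\section{From splitting fields to isogenies}\label{sec:abelian}
Now let $V_\ell$ and $V'_\ell$ be the rational Tate modules of $A$ and $B$. Since $\pi_v$ is semisimple, $F_v(A)$ is the \'etale algebra attached to the Galois set $R_v(V)$. We need three more facts.

\smallskip\noindent
(D) (Faltings \cite{Fa}.) The commutant of $G^o$ on $V_\ell\oplus V'_\ell$ is $\End((A\times B)_{\Kb})\otimes\Q_\ell$.

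\smallskip\noindent
(E) (Bogomolov \cite{Bo}.) The group $\Delta$ is open in $G^o(\Q_\ell)$.

\smallskip\noindent
(F) (Pink \cite[Corollary 5.11]{Pi}.) Each irreducible $G^o$-constituent of $V_\ell\oplus V'_\ell$ is, on the derived group, a tensor product of minuscule or trivial representations of the simple factors.

\smallskip
By (F), the weights of a constituent form one orbit of the Weyl group $W$. So nonisomorphic constituents have no weight in common.

Suppose that $A_{\Kb}$ has no factor of type IV. Then the Rosati involution is trivial on the centre of its endomorphism algebra, so the Weil pairing is nondegenerate on each isotypic component of $V_\ell\otimes\Qb_\ell$. Hence every constituent $U$ of $V_\ell$ satisfies
\begin{equation}\label{eq:dual}
U\simeq U^\vee(1).
\end{equation}

\begin{lem}\label{lem:twist}
Assume that $A_{\Kb}$ has no factor of type IV. If constituents $U$ of $V_\ell$ and $U'$ of $V'_\ell$ are isomorphic on the derived group of $G^o$, then they are isomorphic.
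\end{lem}
\begin{proof}
Write $U'\simeq U\otimes\chi$ for a character $\chi$ of $G^o$. At every embedding of $K_1$ into $\Qb_\ell$, the Hodge--Tate weights of $U$ and $U'$ lie in $\{0,1\}$. By \eqref{eq:dual}, both weights occur in $U$. So all Hodge--Tate weights of $\chi\circ\rho_\ell$ vanish. This character therefore comes from a Hecke character of trivial infinity type, and has finite order. As $G^o$ is connected, $\chi=1$.
\end{proof}

\subsection{Weyl groups and weights}
Let $\Omega$ and $\Omega'$ be the sets of weights of a maximal torus $T\subset G^o$ on $V_\ell$ and $V'_\ell$. The first step in the next proof is a form of the independence of parabolic permutation characters \cite{So}.

\begin{lem}\label{lem:weyl}
Assume that $A_{\Kb}$ has no factor of type IV. If every $w\in W$ has the same number of fixed points on $\Omega$ as on $\Omega'$, then $A_{\Kb}$ and $B_{\Kb}$ have the same simple factors.
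\end{lem}
\begin{proof}
Call an intersection of root hyperplanes in $X(T)\otimes\R$ a \emph{flat}, the whole space included. Let $E_\lambda$ be the smallest flat containing $\lambda$. Every flat $E$ is the fixed space of an element of $W$, namely of a Coxeter element of its pointwise stabilizer. So $\Omega$ and $\Omega'$ contain equally many $\lambda$ with $E_\lambda\subset E$. By induction on $\dim E$, they contain equally many $\lambda$ with $E_\lambda=E$. Thus every weight in $\Omega$ or $\Omega'$ belongs to a pair $(\lambda,\lambda')\in\Omega\times\Omega'$ with $E_\lambda=E_{\lambda'}$.

Let $\lambda_j$ be the components of $\lambda$ on the simple factors. By (F), each is zero or conjugate to a fundamental weight. Hence $E_\lambda$ is the sum of the $W$-invariants and the spaces $\R\lambda_j$, and $\R\lambda_j=\R\lambda'_j$ for all $j$. A minuscule weight takes only the values $0,\pm1$ on coroots, so $\lambda'_j=\pm\lambda_j$. By \eqref{eq:dual}, $-\lambda_j$ is conjugate to $\lambda_j$. The constituents containing $\lambda$ and $\lambda'$ are therefore isomorphic on the derived group, and by Lemma \ref{lem:twist} they are isomorphic. So $V_\ell$ and $V'_\ell$ have the same constituents, and (D) concludes the proof.
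\end{proof}

The next lemma rules out the cosets that act on $G^o$ by outer automorphisms.

\begin{lem}\label{lem:inner}
Assume that the endomorphisms of $A_{\Kb}$ are defined over $K$. Let $g$ be a Frobenius element at a generic place $v\nmid\ell$, with tori $S\subset T$ as in Lemma \ref{lem:cartan}. If $F_v(A)$ is a field, then conjugation by $g$ fixes every weight of $T$ on $V_\ell$. The same holds for $B$ and $V'_\ell$.
\end{lem}
\begin{proof}
Let $\theta$ be the action of $g$ on $X(T)\otimes\R$. Choose an inner product invariant under the finite group $\langle W,\theta\rangle$. Restriction to $S$ is then the orthogonal projection onto the $\theta$-invariants. By (D), $g$ preserves each isotypic component of $V_\ell\otimes\Qb_\ell$. So $\theta$ preserves the set $\Omega_U$ of weights of each constituent $U$.

Each vertex of the convex hull of $\Omega_U|_S$ maximizes some cocharacter of $S$ that is orthogonal to no root. Such a cocharacter has a unique maximum on the $W$-orbit $\Omega_U$, and $\theta$ must fix it. So all the vertices are $\theta$-fixed weights. If $\lambda\in\Omega_U$ is not fixed, its projection is shorter than the weights of $U$, and is not a vertex. It is then a rational convex combination of other restricted weights. Evaluating at $g^M$, which separates the weights of $S$, we get a relation
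\[
\beta^{k_1+\dots+k_r}=\beta_1^{k_1}\cdots\beta_r^{k_r},\qquad r\geq1,\quad k_i>0,\quad\beta_i\ne\beta,
\]
among elements of $R=\{\alpha^M:\alpha\in R_v(V)\}$. Since $F_v(A)$ is a field, $\Gal_\Q$ is transitive on $R$, so every $\beta\in R$ satisfies such a relation. But by \eqref{eq:M} the finite set $R$ embeds in the $\Q$-vector space $\Qb^\times\otimes\Q$, and a vertex of its convex hull satisfies no such relation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Choose a class $c$ in which the given set of places is not sparse. By Lemma \ref{lem:oneplace}(i), the set contains a generic place $v_0$ of class $c$. By Lemma \ref{lem:oneplace}(iii):
\begin{enumerate}
\item[$(*)$] for \emph{every} generic place $v$ of class $c$, each element of $\Gal_\Q$ has equally many fixed points on $R_v(V)$ and on $R_v(V')$.
\end{enumerate}
Choose a maximal prime $\ell$, prime to $v_0$, that splits completely in $L_{v_0}(V\oplus V')$. Let $g\in\Gamma$ be a Frobenius element at $v_0$, with tori $S\subset T$.

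We claim that $g=zt$, where $t\in T(\Qb_\ell)$ and $z$ centralizes $G^o$ and acts by a scalar on each isotypic component of $V_\ell\otimes\Qb_\ell$ and of $V'_\ell\otimes\Qb_\ell$. In case (ii) we have $g\in Z_{G^o}(g)\subset T$, and we take $z=1$. In case (i), Lemma \ref{lem:inner} shows that $g$ centralizes $T$. So $g$ acts on $G^o$ as conjugation by some $t\in T(\Qb_\ell)$. Then $z=gt^{-1}$ commutes with $G^o$, and also with the endomorphisms of $A$ and of $B$. By (D) it is central in the commutant of $G^o$ on each Tate module, which proves the claim. In particular $T=S$ is split, and hence so are $G^o$ and $\cG$.

Let $w\in W$. By Lang's theorem and smoothness, $\cG$ has a maximal torus $\cT_w$ over $\Z_\ell$ on whose characters Frobenius acts as $w$. Let $T_w$ be the corresponding maximal torus of $G^o$. If $C$ is the centre of $\cG$, then $H^1(\Z_\ell,\cT_w)=0$ implies that $\cT_w^{\ad}(\Z_\ell)\to H^1_{\mathrm{fppf}}(\Z_\ell,C)$ is onto. Therefore, as in \cite{JKZ,BHL},
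\[
\cG^{\ad}(\Z_\ell)=\operatorname{im}\bigl(\cG(\Z_\ell)\bigr)\cdot\cT^{\ad}_w(\Z_\ell).
\]
Conjugation by $g$ is an element of $G^{\ad}(\Q_\ell)$ that normalizes $\cG(\Z_\ell)$, so it lies in $\cG^{\ad}(\Z_\ell)$. Thus there is $h\in\Delta$ with $hg\in zT_w(\Qb_\ell)$.

The element $(hg)^M$ lies in $G^o$ and centralizes $T_w$, so it lies in $T_w$. By (E), $\Delta\cap T_w$ is Zariski dense in $T_w$. We can therefore choose $d\in\Delta\cap T_w$ such that, for $g_1=dhg$, the element $g_1^M$ separates the weights of $T_w$. There are as many of these as there are weights of $S=T$, so $g_1$ is generic.

Each weight space of $T_w$ in $V_\ell\otimes\Qb_\ell$ lies in one isotypic component, so $g_1$ acts on it by a scalar. This gives an equivariant bijection between the weights of $T_w$ on $V_\ell$ and the eigenvalues of $g_1$ on $V_\ell$. The same is true for $V'_\ell$. The Galois action on these two sets of eigenvalues is thus unramified, and Frobenius acts as $w$ does on $\Omega$ and $\Omega'$.

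By Lemma \ref{lem:type}(ii) and Chebotarev's theorem, some generic place of class $c$ has a Frobenius element of the same type as $g_1\in\Delta g$. By $(*)$, $w$ has equally many fixed points on $\Omega$ and $\Omega'$. As $w$ was arbitrary, Lemma \ref{lem:weyl} proves the theorem. \qed

\subsection{Proof of Corollary \ref{cor:EndZ}}
Suppose that the set is not sparse. By Theorem \ref{thm:dichotomy}, $V$ and $V'$ dominate each other. Fix $\ell$. By (D), $V_\ell$ and $V'_\ell$ are absolutely irreducible, and they are symplectic for the derived group of $G^o$. By (F) they are tensor products $\bigotimes_jU_j$ and $\bigotimes_jU'_j$ of nontrivial self-dual minuscule representations, with $j$ running over all the simple factors. All these tensor factors have even dimension.

A simple group has two different self-dual minuscule representations only in type $D_r$ with $r\ge4$ even. So if $U_j\not\simeq U'_j$, then one of them, say $U_j$, is a half-spin representation of such a group. If $r\ge6$, then $32$ divides $\dim V_\ell$. If $r=4$, then $U_j$ is orthogonal of dimension $8$, so $V_\ell$ has a further tensor factor and $16$ divides $\dim V_\ell$. Both cases are excluded. Hence $V_\ell\simeq V'_\ell$ on the derived group. By Lemma \ref{lem:twist} and (D), $A$ and $B$ are geometrically isogenous. \qed

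\section{Examples and counterexamples}\label{sec:examples}
\subsection{Factors of type IV}
Let $E=\Q(\zeta_{11})$. Of its $32$ CM types, two are induced from $\Q(\sqrt{-11})$. The other $30$ are primitive and form three Galois orbits. Two different orbits give simple CM abelian fivefolds $A$ and $B$ that are not geometrically isogenous. Choose $K\supset E$ over which both are defined, together with their endomorphisms. At a good place of degree one over a prime $p\ne11$, the Shimura--Taniyama formula shows that the ideal $(\pi_v)$ of $E$ has trivial stabilizer in $\Gal(E/\Q)$. So $F_v(A)\simeq E\simeq F_v(B)$ on a set of density one, and Theorem \ref{thm:main} fails without its hypothesis on $A$.

\subsection{Half-spin representations}
The even unimodular lattice of signature $(2,10)$ has even Clifford algebra $M_{32}(\Q)\times M_{32}(\Q)$ over $\Q$. By the Kuga--Satake construction, the two half-spin representations give two families of abelian varieties of dimension $16$ over the associated Shimura variety. By Serre's form of Hilbert irreducibility for $\ell$-adic Lie extensions, there are fibres $A,B$ at a point over a number field for which $G_\ell^o$ is a form of $\mathrm{GSpin}_{12}$. By (D), both have geometric endomorphism ring $\Z$, and they are not geometrically isogenous.

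Enlarge $K$ so that $K=K^c$, and let $v$ be generic. The roots of the two characteristic polynomials have distinct $M$-th powers, so $L_v=L_v^\infty$ for both varieties. The two sets of weights span the same rational vector space, so the stable fields coincide. Thus $L_v(A)=L_v(B)$ outside a sparse set, and Corollary \ref{cor:EndZ} fails in dimension $16$. On the other hand, by Theorem \ref{thm:main}, $F_v(A)\simeq F_v(B)$ only on a sparse set. So the algebras $\Q[\pi_v]$ distinguish $A$ from $B$ although their splitting fields do not.

\end{document}
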